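\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{combelow}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Poiss}{\mathrm{Poiss}}
\newcommand{\Diff}{\mathrm{Diff}}

\begin{document}
\title[Wild Poisson moduli spaces]{Wild Poisson moduli spaces and the failure of Borel's lemma for Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every manifold of dimension at least ten carries a Poisson structure at which the space of Poisson structures is not locally connected. This structure has an infinitesimal deformation which is unobstructed to all orders, but which is not tangent to any path of Poisson structures. On a closed six-manifold we obtain a regular example, at which the moduli space itself is not locally connected. We also construct formal Poisson structures which are not the Taylor series of any smooth one.
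\end{abstract}

\maketitle

\section*{Introduction}

A \textbf{Poisson structure} on a manifold $X$ is a bivector field $\pi$ whose Schouten bracket $[\pi,\pi]$ vanishes. We write $\Poiss(X)$ for the space of smooth Poisson structures, with the compact-open $C^\infty$-topology. Its quotient by the diffeomorphisms isotopic to the identity is the \textbf{Poisson moduli space} of $X$.

The infinitesimal deformations of $\pi$ form the second \textbf{Poisson cohomology} group $H^2_\pi(X)$, computed with the differential $[\pi,\cdot]$. A \textbf{formal deformation} of $\pi$ is a series of smooth bivector fields $\pi+\varepsilon\pi_1+\varepsilon^2\pi_2+\ldots$ which satisfies the Jacobi identity order by order. A \textbf{path} through $\pi$ is a family of Poisson structures $\pi'_\varepsilon$, $0\le\varepsilon<1$, which is continuous for the $C^1$-topology and has $\pi'_0=\pi$. We call it \textbf{tangent} to a class in $H^2_\pi(X)$ if $\pi'_\varepsilon=\pi+\varepsilon W+o(\varepsilon)$ in the $C^1$-topology, for some smooth representative $W$ of that class.

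M\u{a}rcu\cb{t} \cite{Sphere} determined the moduli space around the Lie-Poisson sphere of a compact semisimple Lie algebra: it is $H^2_\pi$ modulo a finite group. This supports the expectation that moduli of Poisson structures can be read off from cohomological data, as moduli of compact complex manifolds can. For the latter, the nearby structures are parameterized by an analytic space \cite{Kuranishi}, which is locally path connected, and every formal deformation agrees to any given order with an actual family \cite{Artin}.

Our first result shows that no such theory exists for Poisson structures in general, on any manifold of large enough dimension.

\begin{mtheorem}\label{Theorem_1}
Let $X$ be any manifold of dimension at least $10$, or the closed $6$-manifold $M$ constructed in section \ref{Section_3}. There exist a compactly supported Poisson structure $\pi$ on $X$, a $C^1$-open $\mathcal{W}\subset\Poiss(X)$ around $\pi$, and a $C^1$-continuous function $a:\mathcal{W}\to\R$, for which the following hold:
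\begin{enumerate}[(a)]
\item All values of $a$ are irrational, and $a$ has a continuous section through $\pi$ over a Cantor set. In particular, $\Poiss(X)$ is not locally connected at $\pi$, for any of the $C^k$-topologies with $1\le k\le\infty$.
\item There is a formal deformation $\pi+\varepsilon\pi_1+\ldots$ such that no path through $\pi$ is tangent to $[\pi_1]\in H^2_\pi(X)$.
\item For $X=M$, all elements of $\mathcal{W}$ are regular of rank $4$, and $a$ descends to the moduli space, which is therefore not locally connected at $[\pi]$.
\end{enumerate}
\end{mtheorem}

The gap between formal and smooth Poisson geometry is present already at a single point. A \textbf{formal Poisson structure} on $\R^d$ is a Poisson bracket on $\R[[x_1,\ldots,x_d]]$. By Borel's lemma it is the Taylor series of a smooth bivector field, whose Jacobiator is then flat at the origin. Whether the Jacobiator can be made to vanish is a question which arose in deformation quantization (see the survey \cite{Bordemann}, and \cite{Cerveau} for related problems). We answer it in the negative.

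\begin{mtheorem}\label{Theorem_2}
For every $d\ge24$, there is a formal Poisson structure on $\R^d$ which is not the Taylor series of any smooth Poisson structure defined around the origin. More precisely, the formal Poisson structure $\pi_f$ attached in section \ref{Section_4} to a series $f\in\C[[z]]$ is such a Taylor series if and only if $f$ converges.
\end{mtheorem}

Besides \cite{Sphere} and the symplectic case, local moduli spaces have been computed for topologically stable structures on surfaces \cite{Radko} and for log-symplectic structures \cite{LogSymp}. All of these are locally path connected. Infinitesimal deformations which are obstructed at second order occur for regular Poisson structures \cite{GTZ}, but this phenomenon is detected by the formal theory. The closest result to Theorem \ref{Theorem_1} that we know of concerns symmetries: Poisson diffeomorphism groups need not be locally path connected \cite{Diffeo}.

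The main difficulty in proving Theorem \ref{Theorem_1} is to control \emph{all} nearby Poisson structures. Small divisors are easy to produce, but usually they can be avoided by perturbing the data of the problem. We prevent this by placing the data inside a rigid group action, which we realize as a holonomy. Prescribing dynamics through a group presentation is an idea from \cite{Calegari}, in the spirit of the universality theorems of \cite{KM}. The small divisor problem is that of the skew products in \cite{Furstenberg}. Theorem \ref{Theorem_2} has a different source: the Jacobi identity can force an invariant of a smooth real Poisson structure to satisfy the Cauchy-Riemann equations.

We do not claim that the dimension bounds are optimal. The examples in Theorem \ref{Theorem_1} have $H^2_\pi\neq0$, so they do not decide whether the vanishing of $H^2_\pi$ implies rigidity.\\

\noindent\textbf{The outline of the paper.} In section \ref{Section_1} we construct a finitely presented group acting on a torus, and show that a certain rotation number is irrational for all nearby actions. Section \ref{Section_2} relates actions to Poisson structures on flat bundles. Theorem \ref{Theorem_1} is proved in section \ref{Section_3}. The last section is independent of the others and contains the proof of Theorem \ref{Theorem_2}.

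\section{A group acting on the torus}\label{Section_1}

We identify $S^1=\R/\Z$ with the unit circle via $\zeta=e^{2\pi ix}$, so that $G:=PSU(1,1)$ acts on it. Fix $m\in\{2,3\}$ and let $T:=(S^1)^m$. Points of $T$ are written $(x,y,y')$, where $y'$ is to be omitted if $m=2$. Two actions of a finitely generated group are called close if they are close on a fixed finite set of generators.

\subsection{A lattice and its stability}

Let $\Lambda\subset G$ consist of the classes of the matrices
\[\begin{pmatrix}\mu&\sqrt3\,\nu\\ \sqrt3\,\bar\nu&\bar\mu\end{pmatrix},\qquad \mu,\nu\in\Z[i],\quad |\mu|^2-3|\nu|^2=1.\]
These are the elements of norm one in an order of the quaternion division algebra $(-1,3)_{\mathbb{Q}}$, so $\Lambda$ is a cocompact lattice \cite{Katok}. The condition $5\mid\nu$ defines a subgroup $\Lambda'$ of finite index. Let $r\in G$ be the rotation $\zeta\mapsto\frac{3+4i}{5}\zeta$. It has infinite order, and conjugation by $r$ multiplies $\nu$ by $\frac{3+4i}{5}$. Hence $r\Lambda'r^{-1}\subset\Lambda$.

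The groups $\Delta:=\Lambda^m$ and $\Delta':=(\Lambda')^m$ are finitely presented and act on $T$. The following two properties hold because they hold in each factor, as for any cocompact Fuchsian group.
\begin{enumerate}[(i)]
\item There is a finite set $\Sigma\subset\Delta$ such that, at each point of $T$, some element of $\Sigma$ expands all nonzero tangent vectors by a factor greater than $2$.
\item The points which are the unique attracting fixed point of some element of $\Delta'$ are dense in $T$.
\end{enumerate}

Kapovich, Kim and Lee \cite{KKL}, extending work of Sullivan \cite{Sullivan}, proved that the action of a uniform lattice in a semisimple Lie group on a flag manifold is structurally stable. For the lattice $\Delta\subset G^m$ this reads as follows.

\begin{theorem}[\cite{KKL}]\label{Theorem_KKL}
Every action $\Delta\to\Diff(T)$ which is sufficiently $C^1$-close to the standard one is conjugate to it by a homeomorphism close to the identity.
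\end{theorem}

Let $A\in\Lambda$ be the element with $\mu=2$ and $\nu=1$. It does not fix the center of the disc. With $\kappa:=\sqrt3/2$, we have $A(\zeta)/\zeta=(1+\kappa\bar\zeta)/(1+\kappa\zeta)$. Taking logarithms gives
\begin{equation}\label{EQ_u}
A(x)=x+u(x),\qquad u(x)=\frac1\pi\sum_{k\ge1}\frac{(-\kappa)^k}{k}\sin(2\pi kx).
\end{equation}
Thus the Fourier coefficients $\hat u_k$ decay exponentially, and $\hat u_k\ne0$ for all $k\neq0$. Let $b\in\Delta$ act as $A$ on the first factor and trivially on the others.

\subsection{The group and a Cantor set of actions}

Let $r_i\in G^m$ be the rotation $r$ in the $i$-th factor. We define a finitely presented group $\Gamma$ by adding to $\Delta$ the generators $r_1,\ldots,r_m,t,\sigma,\varphi$ and the following relations, for all $i,j$:
\begin{enumerate}[(R1)]
\item $r_i\gamma r_i^{-1}$ equals the element of $\Delta$ given by the same product in $G^m$, for $\gamma$ in a finite generating set of $\Delta'$;
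\item $[t,r_j]=1$ and $[\sigma r_i\sigma^{-1},r_j]=1$;
\item $[\sigma,b^{-1}\sigma b]=1$;
\item $[\varphi g\varphi^{-1},r_j]=1$, where $g:=t\,b^{-1}\sigma b\,\sigma^{-1}$.
\end{enumerate}

Denote by $\|\cdot\|$ the distance to $\Z$. Fix $0<c<1/2$ so small that the closed set
\[\mathcal{D}:=\{\alpha\in\R\ |\ \|k\alpha\|\ge c/k^2\ \text{ for all }k\ge1\}\]
has positive measure, and fix a Lebesgue density point $\alpha_0\in\mathcal{D}$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$, and put
\[F_\alpha(x):=\sum_{k\ne0}\chi\Big(\frac{k^2\|k\alpha\|}{c}\Big)\frac{\hat u_k}{e^{2\pi ik\alpha}-1}\,e^{2\pi ikx}.\]
Each derivative of the $k$-th term is bounded by $|\hat u_k|$ times a polynomial in $k$. So $F_\alpha(x)$ is a smooth real function of $(\alpha,x)$. Moreover,
\begin{equation}\label{EQ_cohomological}
F_\alpha(x+\alpha)-F_\alpha(x)=u(x)\qquad\text{for }\alpha\in\mathcal{D}.
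\end{equation}

For $\alpha\in\R$ we assign diffeomorphisms of $T$ to the generators of $\Gamma$. The group $\Delta$ and the $r_i$ act in the standard way, and
\begin{align*}
\rho_\alpha(t)(x,y,y')&:=(x+\alpha,\,y,\,y'),\\
\rho_\alpha(\sigma)(x,y,y')&:=(x,\,y+x,\,y'),\\
\rho_\alpha(\varphi)(x,y,y')&:=(x,\,y-F_\alpha(x),\,y').
\end{align*}

\begin{lemma}\label{Lemma_actions}
The assignment $\rho_\alpha$ is smooth in $\alpha$, and for $\alpha\in\mathcal{D}$ it defines an action of $\Gamma$.
\end{lemma}
\begin{proof}
Smoothness, (R1) and (R2) are clear. The word $b^{-1}\sigma b$ acts as $(x,y+A(x),y')$, which gives (R3). Therefore $g$ acts as $(x+\alpha,y+u(x),y')$. By (\ref{EQ_cohomological}), $\varphi g\varphi^{-1}$ acts as the translation $\rho_\alpha(t)$, which gives (R4).
\end{proof}

\subsection{The nearby actions}

For an action $\rho$ of $\Gamma$ close to $\rho_{\alpha_0}$, let $\tilde t:\R^m\to\R^m$ be the lift of $\rho(t)$ which is close to the translation by $(\alpha_0,0,0)$. For $n\ge1$, let $\delta_n:T\to\R$ be the first component of $\frac1n(\tilde t^{\,n}-\mathrm{Id})$.

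\begin{proposition}\label{Proposition_irrational}
For all actions $\rho:\Gamma\to\Diff(T)$ in a $C^1$-neighborhood of $\rho_{\alpha_0}$, the functions $\delta_n$ converge uniformly to an irrational constant $a(\rho)$. This number depends continuously on $\rho$, and
\begin{equation}\label{EQ_minmax}
\min\delta_n\le a(\rho)\le\max\delta_n\qquad\text{for all }n\geq1.
\end{equation}
\end{proposition}
\begin{proof}
By Theorem \ref{Theorem_KKL}, we can conjugate $\rho$ by a homeomorphism homotopic to the identity so that $\Delta$ acts in the standard way. Such a conjugation does not affect the existence or the value of $\lim\delta_n$. We determine the resulting action by homeomorphisms, one relation at a time.

By (R1), $r_i^{-1}\rho(r_i)$ commutes with $\Delta'$. It therefore fixes the points in (ii), and so $\rho(r_i)=r_i$. The $r_i$ generate a dense group of translations. Hence any homeomorphism which commutes with all of them is a translation.

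By (R2), $\rho(t)$ is a translation, say by $(a,a_2,a_3)$. In particular $\lim\delta_n$ exists and is congruent to $a$ modulo $\Z$. Again by (R2), $\rho(\sigma)$ conjugates each $r_i$, and thus every translation, to a translation. So it is affine. Its linear part is determined by its homotopy class, and we obtain
\[\rho(\sigma)(x,y,y')=(x+e_1,\ y+x+e_2,\ y'+e_3).\]

By (R3), the rotation $R$ by $e_1$ commutes with $A^{-1}RA$. If $R$ were nontrivial, these two elements of $G$ would have the unique fixed points $0$ and $A^{-1}(0)\ne0$ in the disc, so they could not commute. Hence $e_1=0$, and a direct computation gives
\[\rho(g)(x,y,y')=(x+a,\ y+u(x)+a_2,\ y'+a_3).\]

By (R4), $\rho(g)$ is conjugate to a translation, so its iterates are equicontinuous. Suppose that $qa\in\Z$ for some $q\geq1$. Then
\[\rho(g)^{nq}(x,y,y')=(x,\ y+nU(x),\ y'+nqa_3),\qquad U(x):=qa_2+\sum_{j=0}^{q-1}u(x+ja).\]
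The $q$-th Fourier coefficient of $U$ is $q\hat u_q\ne0$, so $U$ is not constant. Thus there are arbitrarily close points $x_1,x_2$ with $0<|U(x_1)-U(x_2)|<1/4$. For a suitable $n$ we then have $\|nU(x_1)-nU(x_2)\|\ge1/4$, which contradicts equicontinuity. So $a$ is irrational.

We return to the original action. Each value of $\delta_{nk}$ is an average of $k$ values of $\delta_n$, and this implies (\ref{EQ_minmax}). The two bounds in (\ref{EQ_minmax}) are continuous in $\rho$, and both tend to $a(\rho)$ as $n\to\infty$. Hence $a$ is continuous.
\end{proof}

\section{Poisson structures near a flat bundle}\label{Section_2}

Let $B$ be a compact connected manifold, possibly with boundary, with $\pi_1(B,b_0)=\Gamma$. Let $\pi_B$ be a Poisson structure on $B$ which is symplectic in the interior and vanishes to infinite order along $\partial B$. Let $B_0$ be the complement of an open collar of $\partial B$, with $b_0\in B_0$.

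For $\alpha\in\mathcal{D}$, let $E_\alpha\to B$ be the flat bundle with fiber $T$ over $b_0$ and with holonomy $\rho_\alpha$. The horizontal lift of $\pi_B$ is a Poisson structure $\Pi_\alpha$ on $E_\alpha$. We write $p:E\to B$ for $E_{\alpha_0}$, and $\pi$ for $\Pi_{\alpha_0}$. Let $V$ be the vertical bundle of $E$.

Consider a bivector field $\pi'$ which is close to $\pi$ on $p^{-1}(B_0)$. There its restriction to the annihilator $V^\circ$ is nondegenerate. So $H':=\pi'^{\sharp}(V^\circ)$ is an Ehresmann connection, and $\pi'=\pi'_H+\pi'_V$, with $\pi'_H\in\Lambda^2H'$ nondegenerate and $\pi'_V\in\Lambda^2V$. We use two of Vorobjev's structure equations \cite{Vorobjev}. If $\pi'$ is Poisson, then:
\begin{itemize}
\item parallel transport with respect to $H'$ preserves $\pi'_V$;
\item the curvature of $H'$ takes values in the Hamiltonian vector fields of $\pi'_V$.
\end{itemize}

\begin{lemma}\label{Lemma_holonomy}
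If $\pi'$ is Poisson and sufficiently $C^1$-close to $\pi$ on $p^{-1}(B_0)$, then $\pi'_V=0$ and $H'$ is flat over $B_0$. The holonomy $\rho(\pi'):\Gamma\to\Diff(T)$ depends continuously on $\pi'$ for the $C^1$-topologies.
\end{lemma}
\begin{proof}
Represent the elements of $\Sigma$ and the generators of $\Gamma$ by fixed loops in $B_0$. Since the fibers are compact, parallel transport along these loops is defined on all of $T$. It depends continuously on $\pi'$ for the $C^1$-topologies.

In particular, property (i) persists for the transports along the loops of $\Sigma$. Choose a point of $T$ at which the norm of $\pi'_V|_T$ is maximal, and a transport which expands at this point. It preserves $\pi'_V|_T$, and multiplies the norm of any bivector at this point by at least $4$. So $\pi'_V|_T=0$. By parallel transport, $\pi'_V$ vanishes over $B_0$, and then so does the curvature.
\end{proof}

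Conversely, we can realize all the $\Pi_\alpha$ on the same manifold.

\begin{lemma}\label{Lemma_family}
There are an open interval $I$ around $\alpha_0$ and a smooth family $\{\pi_\alpha\}_{\alpha\in I}$ of bivector fields on $E$, vanishing to infinite order along $\partial E$, with $\pi_{\alpha_0}=\pi$. For $\alpha\in I\cap\mathcal{D}$, the bivector field $\pi_\alpha$ is Poisson and $\rho(\pi_\alpha)=\rho_\alpha$.
\end{lemma}
\begin{proof}
Take a finite good cover $\{U_i\}$ of $B$, with $b_0$ contained only in $U_1$, and a subordinate partition of unity $\{\chi_i\}$. Choose lifts of the $U_i$ to the universal cover, with the lift of $U_1$ containing the base point. This trivializes each $E_\alpha$ over each $U_i$, with constant transition maps $\rho_\alpha(\gamma_{ij})$. Fix words in the generators which represent the $\gamma_{ij}\in\Gamma$.

Let $\psi_{j,\alpha}:E_\alpha|_{U_j}\to E|_{U_j}$ be the map given by the identity in the $j$-th trivializations. Embed $E$ in $B\times\R^N$ over $B$, and let $\varpi$ be the fiberwise nearest point retraction onto $E$. Define
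\[\Psi_\alpha:=\varpi\Big(\sum_j\chi_j\,\psi_{j,\alpha}\Big):E_\alpha\longrightarrow E.\]
In the $i$-th trivializations, $\psi_{j,\alpha}$ is $\rho_{\alpha_0}(\gamma_{ij})\rho_\alpha(\gamma_{ij})^{-1}$. By means of the chosen words, the resulting formula for $\Psi_\alpha$ over $U_i$ makes sense for all real $\alpha$ near $\alpha_0$. It is smooth in $\alpha$, and it gives the identity at $\alpha_0$. So it defines a smooth family of bundle diffeomorphisms of $U_i\times T$.

Let $\pi_{i,\alpha}$ be the push-forward of $\pi_B\oplus0$ by this family, and set $\pi_\alpha:=\sum\chi_i\pi_{i,\alpha}$. For $\alpha\in\mathcal{D}$, every $\pi_{i,\alpha}$ is the restriction of $\Psi_{\alpha*}\Pi_\alpha$, so $\pi_\alpha=\Psi_{\alpha*}\Pi_\alpha$. Finally, $\Psi_\alpha$ is the identity over $b_0$, so the holonomy is $\rho_\alpha$.
\end{proof}

\section{Proof of Theorem \ref{Theorem_1}}\label{Section_3}

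We first choose $B$ and place $E$ inside $X$.

For the six-dimensional example, take $m=2$. By Gompf's theorem \cite{Gompf}, every finitely presented group is the fundamental group of a closed symplectic $4$-manifold. Let $B$ be such a manifold for $\Gamma$, and define $M:=E$.

For a manifold of dimension $d\ge10$, take $m=2$ if $d$ is even and $m=3$ if $d$ is odd.

\begin{lemma}\label{Lemma_embedding}
One can choose $(B,\pi_B)$ such that $E$ has dimension $d$ and embeds in $\R^d$.
\end{lemma}
\begin{proof}
Write $d-m=2n$, so that $n\geq4$. Let $B\subset\C^n$ be a regular neighborhood of a presentation $2$-complex of $\Gamma$. It has only handles of index at most $2$. By Eliashberg's existence theorem \cite{CE}, a compact almost complex handlebody of dimension $2n>4$ with handles of index at most $n$ is a Weinstein domain. So $B$ has a symplectic form with boundary of contact type.

We now argue as in \cite{Compact}. Attach the end $([0,\infty)\times\partial B,\,d(e^s\lambda))$, where $\lambda$ is the contact form. On this end the Poisson structure is $e^{-s}(P+\partial_s\wedge R)$, with $P$ and $R$ independent of $s$. Compactify the end using the coordinate $\tau=1/s$. The resulting manifold is diffeomorphic to $B$, and the Poisson structure vanishes to infinite order at $\tau=0$. This is $\pi_B$.

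The Jacobian matrices of the generators of $\rho_{\alpha_0}$ are lower triangular with positive diagonal. Hence $V$ is a sum of oriented line bundles, and is trivial. Since $TB$ is trivial, $E$ is parallelizable. A connected parallelizable $d$-manifold with nonempty boundary immerses in $\R^d$ \cite{Hirsch}.

The preimage in $E$ of the $2$-complex has dimension $2+m<d/2$. By general position, we may assume that the immersion is injective on it, and hence on a neighborhood of it. Finally, $E$ can be shrunk into this neighborhood.
\end{proof}

Embed $E$ in a chart of $X$, and extend $\pi$ and the $\pi_\alpha$ by zero. In both cases, let $\mathcal{W}\subset\Poiss(X)$ be a $C^1$-open around $\pi$ on which Lemma \ref{Lemma_holonomy} and Proposition \ref{Proposition_irrational} apply. Define
\[a:\mathcal{W}\longrightarrow\R\setminus\mathbb{Q},\qquad a(\pi'):=a(\rho(\pi')).\]
This function is $C^1$-continuous. After shrinking $I$, Lemma \ref{Lemma_family} gives
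\begin{equation}\label{EQ_section}
\pi_\alpha\in\mathcal{W}\quad\text{and}\quad a(\pi_\alpha)=\alpha,\qquad\text{for }\alpha\in I\cap\mathcal{D}.
\end{equation}

\begin{proof}[Proof of part (a) of Theorem \ref{Theorem_1}]
Let $J\subset I$ be a compact interval around $\alpha_0$. The support of the Lebesgue measure restricted to $J\cap\mathcal{D}$ is compact, perfect and free of rationals, and it contains $\alpha_0$. So it is a Cantor set, and by (\ref{EQ_section}), $\alpha\mapsto\pi_\alpha$ is a continuous section of $a$ over it.

It follows that $a$ is not constant on any neighborhood of $\pi$. On the other hand, $a$ omits the rationals, so it is constant on every connected subset of $\mathcal{W}$. Hence no neighborhood of $\pi$ in $\mathcal{W}$ is connected.
\end{proof}

\begin{proof}[Proof of part (b) of Theorem \ref{Theorem_1}]
Let $\pi+\varepsilon\pi_1+\ldots$ be the Taylor series of $\varepsilon\mapsto\pi_{\alpha_0+\varepsilon}$. The Jacobiator $[\pi_\alpha,\pi_\alpha]$ is smooth in $\alpha$ and vanishes on $I\cap\mathcal{D}$, which accumulates at $\alpha_0$. So it is flat at $\alpha_0$, and the series is a formal deformation.

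Suppose that a path $\pi'_\varepsilon$ has derivative $\pi_1+[\pi,Y]$ at $\varepsilon=0$, for some vector field $Y$. Cut off $Y$ away from $p^{-1}(B_0)$, and transform the path by the flow of $\pm Y$. We obtain a path for which
\[\pi'_\varepsilon-\pi_{\alpha_0+\varepsilon}=o(\varepsilon)\qquad\text{on }p^{-1}(B_0).\]
The connections of these two bivector fields then differ by $o(\varepsilon)$. By Gronwall's inequality, so do their parallel transports along the loop representing $t$.

If $\alpha_0+\varepsilon\in\mathcal{D}$, the transport for $\pi_{\alpha_0+\varepsilon}$ is the translation by $(\alpha_0+\varepsilon,0,0)$. For such $\varepsilon$, inequality (\ref{EQ_minmax}) with $n=1$ yields
\[a(\pi'_\varepsilon)=\alpha_0+\varepsilon+o(\varepsilon).\]
Since $\alpha_0$ is a density point of $\mathcal{D}$, there are arbitrarily small such $\varepsilon>0$. But for small $\varepsilon$ the function $a(\pi'_\varepsilon)$ is continuous and irrational, hence constant. This is a contradiction.
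\end{proof}

\begin{proof}[Proof of part (c) of Theorem \ref{Theorem_1}]
Here $B_0=B$. By Lemma \ref{Lemma_holonomy}, every $\pi'\in\mathcal{W}$ has rank $4$, and its symplectic leaves are the leaves of the flat connection $H'$.

Pull $M$ back to the universal cover $\widetilde B$ of $B$. This gives a covering $\widetilde M\to M$ with group $\Gamma$. Each lifted leaf meets the base fiber $T$ exactly once. So the lifted foliation has leaf space $T$, on which $\Gamma$ acts by $\rho(\pi')$.

Let $\phi$ be a diffeomorphism isotopic to the identity, which sends $\pi'\in\mathcal{W}$ to $\pi''\in\mathcal{W}$. Lifting the isotopy, we obtain a lift of $\phi$ which commutes with $\Gamma$ and is homotopic to the identity. On the leaf spaces it induces a diffeomorphism of $T$ which is homotopic to the identity and conjugates $\rho(\pi')$ to $\rho(\pi'')$. Therefore $a(\pi')\equiv a(\pi'')$ modulo $\Z$. We may assume that $|a-\alpha_0|<1/2$ on $\mathcal{W}$, and then the two numbers are equal.

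Thus $a$ descends to a continuous function on the image of $\mathcal{W}$, which is open in the moduli space. The argument for part (a) applies to this function.
\end{proof}

\section{Proof of Theorem \ref{Theorem_2}}\label{Section_4}

\subsection{The formal Poisson structure}

On $\R^d=\C^{12}\times\R^{d-24}$ we use the complex coordinates
\[z,\ w,\ y_1,\ y_2,\ p_1,\ldots,p_4,\ q_1,\ldots,q_4,\]
and the real coordinates $s_1,\ldots,s_{d-24}$. Denote $z,w,\bar z,\bar w$ by $h^1,\ldots,h^4$. The remaining coordinates and their conjugates are called \textbf{normal}.

To each normal coordinate $\xi$ we assign a \textbf{weight} $\lambda_\xi$, which is a constant complex vector field on the $(z,w)$-space:
\begin{gather*}
\lambda_{p_i}=(6+i)\partial_w,\qquad\lambda_{q_i}=(14-i)\partial_w\qquad(i=1,2,3),\\
\lambda_{p_4}=10\,\partial_w+\partial_z,\qquad\lambda_{q_4}=10\,\partial_w-\partial_z,\qquad\lambda_{y_1}=\lambda_{y_2}=20\,\partial_w,\\
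\lambda_{s_k}=3^{k+3}(\partial_w+\partial_{\bar w}),\qquad\lambda_{\bar\xi}=\overline{\lambda_\xi}.
\end{gather*}
For $f\in\C[[z]]$, define $\pi_f$ by the brackets $\{\xi,h^i\}=\lambda_\xi(h^i)\,\xi$ and
\begin{gather*}
\{p_1,q_1\}=y_1,\qquad\{p_2,q_2\}=y_2,\qquad\{p_3,q_3\}=y_1+y_2,\\
\{p_4,q_4\}=y_1+f(z)\,y_2,
\end{gather*}
together with their conjugates. All other brackets of coordinates are zero. The variables $z,p_4,q_4$ are modeled on the classical limit of the algebras in \cite{Smith}.

The Jacobi identity holds for three reasons: $\lambda_{p_i}+\lambda_{q_i}=\lambda_{y_j}$, the $y_j$ commute with all normal coordinates, and $\lambda_\xi(f)=0$ unless $\xi$ is $p_4$ or $q_4$. So $\pi_f$ is a real formal Poisson structure. If $f$ converges, it is real analytic.

One checks the following properties of the weights.
\begin{itemize}
\item The weights, and the sums of two weights, are nonzero.
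\item The weights are distinct, except that $\lambda_{y_1}=\lambda_{y_2}$ and $\lambda_{\bar y_1}=\lambda_{\bar y_2}$.
\item A sum of two weights is a weight only for the pairs $(p_i,q_i)$ and $(\bar p_i,\bar q_i)$.
\item The weights of $p_1,p_4,\bar p_1,\bar p_4$ form a basis.
\end{itemize}
Choose a real linear function $H$ on the $(z,w)$-space which is so generic that the first three properties hold also for the numbers $\lambda_\xi(H)$.

From now on, let $\pi$ be a smooth Poisson structure with Taylor series $\pi_f$. We have to show that $f$ converges. We work near the origin, and complexify all tangent spaces.

\subsection{The zeros persist}

Let $Z$ be the set on which $\{\xi,H\}=0$ for all normal $\xi$. Since $\{\xi,H\}$ has linear part $\lambda_\xi(H)\,\xi$, the set $Z$ is a $4$-dimensional submanifold, tangent at $0$ to the $(z,w)$-space.

For $e\in Z$ and constant covectors $\eta,\eta'$, put
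\[[\eta,\eta']_e:=d_e\big(\pi(\eta,\eta')\big),\qquad J_e:=[\,\cdot\,,dH]_e.\]
The operator $J_0$ is diagonal, with eigenvalues $0$ and $\lambda_\xi(H)$. For each eigenvalue $\mu$ of $J_0$, let $P_\mu(e)$ be the spectral projector of $J_e$ for the eigenvalues near $\mu$. Denote the image of $P_0(e)$ by $\mathfrak{h}_e$.

\begin{lemma}\label{Lemma_zeros}
The Poisson structure $\pi$ vanishes on $Z$. For $e\in Z$, the isotropy Lie algebra $(T_e^*\R^d,[\cdot,\cdot]_e)$ is graded by the projectors $P_\mu(e)$, and $\mathfrak{h}_e$ is abelian.
\end{lemma}
\begin{proof}
Let $K$ be the matrix of the functions $\{h^i,h^j\}|_Z$. We write $O(K)$ for quantities bounded by a constant times $|K(e)|$.

On $Z$, the Hamiltonian vector field $D:=\{\cdot,H\}$ kills the normal coordinates, and its other components are linear combinations of the entries of $K$. The equation $L_D\pi=0$ reads
\[\pi(J_e\eta,\eta')+\pi(\eta,J_e\eta')=D\big(\pi(\eta,\eta')\big).\]
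Take $\eta,\eta'$ to be differentials of coordinates, at least one of them normal. This gives a linear system for the components of $\pi|_Z$ other than $K$. The system is invertible at $e=0$, because the weights and their pairwise sums are nonzero on $H$. Hence all components of $\pi|_Z$ are linear combinations of the entries of $K$, with smooth coefficients. In particular,
\begin{equation}\label{EQ_bounds}
\pi(e)=O(K),\qquad|d(\pi|_Z)|\le C\,(|K|+|dK|).
\end{equation}

Differentiating $[\pi,\pi]=0$ and using (\ref{EQ_bounds}), we see that $[\cdot,\cdot]_e$ satisfies the Jacobi identity up to $O(K)$. So $J_e$ is a derivation up to $O(K)$. Consider the bilinear map $S:=P_\nu[P_\mu\,\cdot\,,P_{\mu'}\,\cdot\,]_e$, defined on the images of $P_\mu$ and $P_{\mu'}$. It satisfies
\[J_eS-S(J_e\otimes1+1\otimes J_e)=O(K).\]
If $\nu\ne\mu+\mu'$, the operator acting on $S$ here is invertible for $e$ near $0$. Therefore
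\begin{equation}\label{EQ_grading}
P_\nu[P_\mu\,\cdot\,,P_{\mu'}\,\cdot\,]_e=O(K)\qquad\text{if }\nu\ne\mu+\mu'.
\end{equation}

Let $\eta,\eta'\in\mathfrak{h}_e$ be of norm at most one. By (\ref{EQ_grading}), up to $O(K)$ the bracket $[\eta,\eta']_e$ lies in $\mathfrak{h}_e$, and $\mathrm{ad}_\eta$ and $\mathrm{ad}_{\eta'}$ commute with each $P_\mu$. Since commutators are traceless, we obtain
\[\mathrm{tr}\big(P_\mu\,\mathrm{ad}_{[\eta,\eta']_e}P_\mu\big)=O(K).\]
The functionals $\theta\mapsto\mathrm{tr}(P_\mu\,\mathrm{ad}_\theta P_\mu)$ span the dual of $\mathfrak{h}_e$, because at $e=0$ they are nonzero multiples of the weights. It follows that
\begin{equation}\label{EQ_abelian}
[\eta,\eta']_e=O(K).
\end{equation}

For a unit vector $v\in T_eZ$, we have $dK^{ij}(v)=[dh^i,dh^j]_e(v)$. Write $dh^i=\eta^i+n^i$, with $\eta^i:=P_0(e)\,dh^i$. Then $n^i\to0$ as $e\to0$. The bilinear form $[\cdot,\cdot]_e(v)$ is the derivative of $\pi|_Z$ along $v$. So (\ref{EQ_bounds}) and (\ref{EQ_abelian}) give
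\[|dK|\le C|K|+o(1)\,(|K|+|dK|).\]
Hence $|dK|\le C'|K|$ near $0$. Since $K(0)=0$, Gronwall's inequality implies that $K=0$. The statement now follows from (\ref{EQ_bounds}), (\ref{EQ_grading}) and (\ref{EQ_abelian}).
\end{proof}

\subsection{A holomorphic invariant}

Since $\pi|_Z=0$, all brackets $[\eta,\eta']_e$ annihilate $T_eZ$. The images of the $P_\mu(e)$ with $\mu\neq0$ lie in the image of $J_e$. By counting dimensions, they span the conormal space of $Z$. Restriction to $T_eZ$ therefore identifies $\mathfrak{h}_e$ with $T_e^*Z$.

Choose a retraction onto $Z$ such that the pullbacks of functions on $Z$ have differentials in $\mathfrak{h}_e$ at each $e\in Z$. We use it to regard functions on $Z$ as functions on $\R^d$. Choose also functions $x_\xi$, vanishing on $Z$, with $dx_\xi=P_{\lambda_\xi(H)}\,d\xi$ along $Z$ and $x_{\bar\xi}=\overline{x_\xi}$. We expand functions in powers of the $x_\xi$, with coefficients in $C^\infty(Z,\C)$.

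By Lemma \ref{Lemma_zeros}, the linear terms of the brackets are as follows. If $\xi$ is not one of the $y_j,\bar y_j$, there is a complex vector field $V_\xi$ on $Z$, with $V_{\bar\xi}=\overline{V_\xi}$, such that
\[\{x_\xi,g\}=V_\xi(g)\,x_\xi+O(x^2),\qquad g\in C^\infty(Z,\C).\]
The linear part of $\{x_{y_j},g\}$ is a combination of $x_{y_1}$ and $x_{y_2}$. There are smooth maps $v_i=(v_i^1,v_i^2):Z\to\C^2$ with
\begin{equation}\label{EQ_v}
\{x_{p_i},x_{q_i}\}=v_i^1\,x_{y_1}+v_i^2\,x_{y_2}+O(x^2).
\end{equation}
Apart from (\ref{EQ_v}) and its conjugate, all brackets between the $x_\xi$ are $O(x^2)$. Define the cross-ratio
\[\beta:=\frac{\det(v_1,v_4)\det(v_2,v_3)}{\det(v_1,v_3)\det(v_2,v_4)}.\]
It is smooth near $0$, because at $0$ the denominator equals $-1$.

\begin{lemma}\label{Lemma_CR}
The vector fields $V_{p_1},V_{p_4},\overline{V_{p_1}},\overline{V_{p_4}}$ commute, and
\[\overline{V_{p_1}}(\beta)=\overline{V_{p_4}}(\beta)=0.\]
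\end{lemma}
\begin{proof}
Let $\xi\neq\eta$ be among $p_1,p_4,\bar p_1,\bar p_4$, and let $g\in C^\infty(Z,\C)$. The bracket $\{x_\xi,x_\eta\}$ has no linear part. Let $c$ be its coefficient of $x_\xi x_\eta$. We compare the coefficients of $x_\xi x_\eta$ in
\[\{x_\xi,\{x_\eta,g\}\}-\{x_\eta,\{x_\xi,g\}\}=\{\{x_\xi,x_\eta\},g\}.\]
The quadratic parts of $\{x_\eta,g\}$ and $\{x_\xi,g\}$ contribute, in degree two, only monomials which contain some $x_{y_j}$ or $x_{\bar y_j}$. So the left side gives $[V_\xi,V_\eta](g)+c\,(V_\xi+V_\eta)(g)$. The right side gives $c\,(V_\xi+V_\eta)(g)$. Hence $[V_\xi,V_\eta]=0$.

Now let $\xi$ be $\bar p_1$ or $\bar p_4$. The brackets of $x_\xi$ with $x_{p_i}$, $x_{q_i}$ and $x_{y_k}$ have no linear part. Let $N^j_k$ be the coefficient of $x_\xi x_{y_j}$ in $\{x_\xi,x_{y_k}\}$. Let $c_i$ be the sum of the coefficient of $x_\xi x_{p_i}$ in $\{x_\xi,x_{p_i}\}$ and that of $x_\xi x_{q_i}$ in $\{x_\xi,x_{q_i}\}$. We compare the coefficients of $x_\xi x_{y_j}$ in
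\[\{x_\xi,\{x_{p_i},x_{q_i}\}\}=\{\{x_\xi,x_{p_i}\},x_{q_i}\}+\{x_{p_i},\{x_\xi,x_{q_i}\}\}.\]
On the left, the quadratic part of $\{x_{p_i},x_{q_i}\}$ contributes, in degree two, only monomials which contain $x_{\bar y_1}$ or $x_{\bar y_2}$. The linear part (\ref{EQ_v}) contributes $V_\xi(v_i^j)+\sum_kN^j_kv_i^k$. On the right, the terms of degree two all arise by bracketing a factor $x_{p_i}$ with $x_{q_i}$, or $x_{p_i}$ with a factor $x_{q_i}$. They contribute $c_iv_i^j$. Thus
\[V_\xi(v_i)=(c_i-N)\,v_i,\]
where the matrix $N$ does not depend on $i$. Consequently
\[V_\xi\big(\det(v_i,v_k)\big)=(c_i+c_k-\mathrm{tr}\,N)\det(v_i,v_k).\]
These factors cancel in $\beta$, and so $V_\xi(\beta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem_2}]
By Lemma \ref{Lemma_CR}, the real and imaginary parts of $V_{p_1}$ and $V_{p_4}$ commute. They are linearly independent at $0$. So there are smooth complex coordinates $(z',w')$ on $Z$, centered at $0$, in which
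\[V_{p_1}=7\,\partial_{w'},\qquad V_{p_4}=10\,\partial_{w'}+\partial_{z'}.\]
By the same lemma, $\beta$ is a holomorphic function of $(z',w')$.

The submanifold $Z$ is obtained from $\pi$ by the implicit function theorem. The fields $V_\xi$ and the function $\beta$ are determined by the brackets $[\cdot,\cdot]_e$ and the projectors $P_\mu(e)$ along $Z$. So the Taylor series at $0$ of all these objects depend only on that of $\pi$, and can be computed from $\pi_f$.

For $\pi_f$, the set $Z$ is the $(z,w)$-space, $V_\xi=\lambda_\xi$, and
\[v_1=(1,0),\qquad v_2=(0,1),\qquad v_3=(1,1),\qquad v_4=(1,f(z)).\]
Hence $z'-z$ and $w'-w$ are flat at $0$ on $Z$, and $\beta$ has Taylor series $f(z')$. Since $\beta$ is holomorphic, $f$ converges.

In particular, for $f=\sum_k k!\,z^k$, no smooth Poisson structure has Taylor series $\pi_f$.
\end{proof}

\end{document}
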